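\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\hS}{\widehat{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title[A non-Cohen--Macaulay symbolic Rees ring]
{A Noetherian symbolic Rees ring of characteristic zero that is not
Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The symbolic Rees ring of a prime ideal $\p$ in a Noetherian ring $A$ is the
graded ring
\[
R_s(\p)=\bigoplus_{n\geq 0}\p^{(n)}T^n\subset A[T],
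\]
where $\p^{(n)}=\p^nA_\p\cap A$. We are concerned with space curves, so $A$
is a regular local ring of dimension $3$ and $\p$ has height $2$. Two
questions are traditionally asked about $R_s(\p)$: is it Noetherian, and if
so, is it Cohen--Macaulay? See the surveys \cite{DC} and \cite{GS}.

The first question was raised by Cowsik in connection with set-theoretic
complete intersections. Roberts \cite{Ro} found a counterexample, and Huneke
\cite{Hu} gave a criterion for $R_s(\p)$ to be Noetherian. As for the second,
it follows from the work of Simis and Trung \cite{ST} that a Noetherian
$R_s(\p)$ is Gorenstein as soon as it is Cohen--Macaulay. Goto, Nishida and
Shimoda \cite{GNS} gave a criterion for this to happen.

In positive characteristic the second question has a negative answer.
Morimoto and Goto \cite{MG} found, in each characteristic $p>0$, space
monomial curves whose symbolic Rees rings are Noetherian but not
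Cohen--Macaulay. The curves of Goto, Nishida and Watanabe \cite{GNW} behave in
the same way in positive characteristic, but their symbolic Rees rings are not
Noetherian in characteristic zero. To our knowledge, the second question has
remained open in characteristic zero. The purpose of this paper is to show
that the answer is negative there as well.

Let $k$ be a field of characteristic zero. We grade $k[x,y,z]$ by
\[
\deg x=49,\qquad \deg y=43,\qquad \deg z=36 .
\]
For $c_1,c_2,c_3\in k^\times$ we put
\begin{align*}
f&=x^6y+y^7z+z^8x,\\
Q&=c_1y^6z^8+c_2z^7x^6+c_3x^5y^7 .
\end{align*}
These are homogeneous of degrees $337$ and $546$. Our main result reads as
follows.

\begin{Theorem}\label{main}
Assume that
\[
251c_1+265c_2+239c_3=0\qquad\text{and}\qquad c_1+c_2+c_3\neq 0 .
\]
Let $N$ be a sufficiently large integer, and let $\mu$ be either $0$ or a
monomial divisible by $(xyz)^N$. Put $A=k[[x,y,z]]$ and
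\[
\p=(f,\,Q+\mu)A_{xyz}\cap A .
\]
\begin{enumerate}
\item If $\p$ is prime, then it has height $2$ and $R_s(\p)$ is Noetherian.
\item If $\p$ is prime, then $R_s(\p)$ does not satisfy Serre's condition
$(S_3)$. In particular, it is not Cohen--Macaulay.
\item Put $\delta=(c_3-c_1-c_2)^2-4c_1c_2$. The ideal $\p$ is prime if
$\delta$ is not a square in $k$ and $\mu=0$. It is also prime if $\delta=0$
and $\mu$ is a monomial of odd degree.
\end{enumerate}
\end{Theorem}

Coefficients that meet these conditions are given in Examples~\ref{exQ}
and~\ref{exC}. They yield the next statement.

\begin{Corollary}\label{cor}
Let $k$ be $\Q$ or an algebraically closed field of characteristic zero. Then
$k[[x,y,z]]$ has a prime ideal of height $2$ whose symbolic Rees ring is
Noetherian and is not Cohen--Macaulay.
\end{Corollary}

Let us explain how the proof is related to earlier work. Following
\cite{GNS}, we compare the symbolic powers of $\p$ with those of $\p/(f)$ on
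the surface $f=0$. To apply Huneke's criterion, we must lift one element of
$(\p/(f))^{(337)}$ to $\p^{(337)}$. To rule out the Cohen--Macaulay property,
we must find another element that does not lift. Obstructions of this kind,
carried by the infinitesimal neighborhoods of a curve on a blown-up weighted
projective plane, also govern finite generation for monomial curves; see
\cite{Cu}, \cite{GNW} and \cite{KN}. In positive characteristic they can
disappear after taking $p$-th powers, which is of no use to us. We compute
the two obstructions as sums of residues, and find that they are the two
linear forms in Theorem~\ref{main}. So the first can be made to vanish while
the second does not.

Our curves are close to monomial ones. Over $\Q$ the curve is a union of two
conjugate monomial curves, and over an algebraically closed field it is a
single branch. We do not settle the question for space monomial curves
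themselves.

Section~2 contains the proof of Theorem~\ref{main}. Section~3 gives explicit
examples, including a blow-up of a weighted projective plane over $\Q$ whose
total coordinate ring is finitely generated and not Cohen--Macaulay.

\section{The symbolic Rees ring}

We keep the hypotheses of Theorem~\ref{main} on $c_1,c_2,c_3$ throughout this
section.

\begin{Definition}
Put $B=k[x,y,z]$, $S=B/(f)$ and $\hS=A/(f)$. We write $B'$, $S'$, $A'$,
$\hS'$ for the rings obtained from $B$, $S$, $A$, $\hS$ by inverting $xyz$.
We also put
\[
M_1=x^6y,\qquad M_2=y^7z,\qquad M_3=z^8x,
\]
with indices read modulo $3$. Thus
\begin{equation}\label{fQ}
\begin{split}
f&=M_1+M_2+M_3,\\
xyz\,Q&=c_1M_2M_3+c_2M_3M_1+c_3M_1M_2 .
\end{split}
\end{equation}
The component of degree $e$ of a graded module is denoted by $[\ \ ]_e$, and
length is denoted by $\ell$.
\end{Definition}

We record the criterion that will be used for finite generation.

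\begin{Remark}\label{huneke}
Let $(A,\mathfrak m)$ be a regular local ring of dimension $3$ with infinite
residue field, and let $\p$ be a prime ideal of height $2$. Huneke
\cite[Section~3]{Hu} proved that $R_s(\p)$ is Noetherian if there are
positive integers $a,b$ and elements $f\in\p^{(a)}$, $g\in\p^{(b)}$,
$x\in\mathfrak m\setminus\p$ such that
\[
\ell\bigl(A/(f,g,x)\bigr)=ab\cdot\ell\bigl(A/(\p,x)\bigr).
\]
\end{Remark}

The rest of the section is the proof of Theorem~\ref{main}. We begin by
describing the surface $f=0$.

The partial derivatives
\[
f_x=6x^5y+z^8,\qquad f_y=x^6+7y^6z,\qquad f_z=y^7+8z^7x
\]
vanish simultaneously only at the origin. Indeed, if one coordinate of a
common zero is $0$, then all are. If none is $0$, then $6M_1+M_3$, $M_1+7M_2$
and $M_2+8M_3$ vanish there, which is impossible because these linear forms
in $M_1,M_2,M_3$ are independent. Hence $S$ and $\hS$ are normal domains. The
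ring $S$ is Gorenstein, with $a$-invariant $337-(49+43+36)=209$. For a Weil
divisor $E$ on $\Spec S$ we put
\[
S(E)=\{\varphi\mid \dv(\varphi)+E\geq 0\}\cup\{0\},
\]
and we use the same notation for $\hS$.

The height one primes of $S$, or of $\hS$, that contain $xyz$ are
\[
P_1=(x,y),\qquad P_2=(y,z),\qquad P_3=(z,x).
\]
Let $v_i$ be the valuation of $P_i$. The relation $x(z^8+x^5y)=-y^7z$ shows
that $v_1(y)=1$ and $v_1(x)=7$. The other two primes are treated in the same
way, and we obtain the following values.
\begin{equation}\label{table}
\begin{array}{c|ccc|ccc|cc}
 & x & y & z & M_1 & M_2 & M_3 & Q & xyz\\ \hline
v_1 & 7 & 1 & 0 & 43 & 7 & 7 & 6 & 8\\
v_2 & 0 & 8 & 1 & 8 & 57 & 8 & 7 & 9\\
v_3 & 1 & 0 & 6 & 6 & 6 & 49 & 5 & 7
\end{array}
\end{equation}
Here $v_i(Q)$ is attained only by the term of $Q$ with coefficient $c_i$. Put
\[
D=6P_1+7P_2+5P_3 .
\]
Then $\dv(Q)=D+Z$ on $\Spec S$, where $Z$ is effective and involves no $P_i$.

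The exponent vectors of $M_1/M_2$ and $M_3/M_2$ form a $2\times3$ matrix
whose maximal minors are $49$, $43$, $36$ up to sign. These are coprime, so
the two vectors are a basis of the lattice of Laurent monomials of degree $0$.
Consequently
\[
S'=k\bigl[t,\,t^{-1},\,(1+t)^{-1}\bigr][U^{\pm1}],
\]
where $t=M_1/M_2$ and $U$ is a Laurent monomial of degree $1$.

The homogeneous fractions of $S$ of degree $0$ are therefore the rational
functions on the $t$-line. Put $t_i=M_i/M_{i+1}$. Then $t_1$, $t_2$, $t_3$
are local parameters at the points $t=0$, $\infty$, $-1$, which we call
$p_1$, $p_2$, $p_3$. By \eqref{table}, the restriction of $v_i$ to $k(t)$ is
the order at $p_i$ multiplied by $36$, $49$, $43$, respectively. By
\eqref{fQ}, we have in $S'$
\begin{equation}\label{pi}
xyz\,Q=M_2^2\,\pi(t),\qquad \pi(t)=-c_2t^2+(c_3-c_1-c_2)t-c_1 .
\end{equation}
The polynomial $\pi$ has degree $2$ and discriminant $\delta$. Since
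$\pi(0)=-c_1$ and $\pi(-1)=-c_3$, its zeros are different from the $p_i$.

Let $n\geq2$. We call a monomial $h=x^\alpha y^\beta z^\gamma$
\emph{$n$-admissible} if
\[
(n-1)D\leq \dv(h)\leq nD,
\]
and we put
\[
\varepsilon(h)=\alpha c_1+\beta c_2+\gamma c_3 .
\]
For such an $h$, the fraction $Q^n/h$ lies in $S$. So there are homogeneous
$u,w\in B$ with
\begin{equation}\label{uw}
hu=Q^n+fw .
\end{equation}

The monomial $h_0=x^{251}y^{265}z^{239}$ satisfies
\begin{equation}\label{h0}
\dv(h_0)=337D,\qquad \deg h_0=32298,\qquad \varepsilon(h_0)=0 .
\end{equation}
In particular it is $337$-admissible. By \eqref{table}, the monomial
$xyz\,h_0^{\,i}$ is $(2+337i)$-admissible for every $i\geq0$, and
\begin{equation}\label{h1}
\varepsilon(xyz\,h_0^{\,i})=c_1+c_2+c_3\neq0 .
\end{equation}

The obstructions to lifting will lie in the graded $S$-modules
\[
V_m=S'/(S+Q^mS')\qquad (m\geq1).
\]
The next lemma computes the first obstruction.

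\begin{Lemma}\label{residue}
Let $h$ be $n$-admissible, let $u,w$ be as in \eqref{uw}, and put
$e=\deg u-337$. There is a non-zero linear form $\lambda$ on $[V_{n-1}]_e$
such that $\lambda(w/h)=\varepsilon(h)$.
\end{Lemma}

\begin{proof}
For a homogeneous fraction $\varphi$ of $S$ of degree $209$, consider the
rational differential form
\[
\omega(\varphi)=\varphi\,\frac{xyz}{M_{i+2}}\,\frac{dt_i}{t_i}
\]
on the $t$-line. It does not depend on $i$, because for $i=1,2,3$ it equals
\[
-\varphi\,\frac{xyz}{M_2}\,\frac{dt}{t(1+t)} .
\]
We have $v_i(xyz/M_{i+2})=1$ by \eqref{table}. Hence $\omega(\varphi)$ is
regular at $p_i$ if $v_i(\varphi)\geq0$. If $v_i(\varphi)=-1$, its residue
at $p_i$ is the value of $\varphi\,xyz/M_{i+2}$ at that point.

For $b\in[S']_e$, the fraction $bh/Q^{n-1}=bQ/u$ has degree $209$. Let
$\lambda(b)$ be the sum of the residues of $\omega(bh/Q^{n-1})$ at the zeros
of $\pi$ in an algebraic closure of $k$. The only other possible poles of
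this form are $p_1,p_2,p_3$.

If $b\in Q^{n-1}S'$, the form is regular at the zeros of $\pi$, so
$\lambda(b)=0$. If $b\in S$, it is regular at each $p_i$, because
$\dv(h)\geq(n-1)D$. Then $\lambda(b)=0$ by the residue theorem. Thus
$\lambda$ is defined on $[V_{n-1}]_e$. Since $n\geq2$, we can choose $b$ so
that the form is $d\pi/\pi$, and then $\lambda(b)=2$. So $\lambda\neq0$.

It remains to compute the residues of $\omega(w/Q^{n-1})$ at the $p_i$.
Differentiate \eqref{uw} with respect to $x$, reduce modulo $f$, and divide
by $f_xQ^{n-1}$. This gives
\[
\frac{w}{Q^{n-1}}
=\alpha\,\frac{Q}{xf_x}+\frac1{f_x}\Bigl(u_x\frac{h}{Q^{n-1}}-nQ_x\Bigr).
\]
We have $v_1(f_x)=0$ and $v_1(h/Q^{n-1})\geq0$. So the second summand
contributes no residue at $p_1$. Moreover $v_1(Q/xf_x)=-1$, and modulo the
maximal ideal of $v_1$ we have
\[
\frac{Q}{xf_x}\cdot\frac{xyz}{M_3}\equiv
\frac{c_1y^6z^8\cdot yz}{z^8M_3}=c_1\frac{M_2}{M_3}\equiv -c_1 .
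\]
The residue at $p_1$ is therefore $-\alpha c_1$. At $p_2$ and $p_3$ we
differentiate with respect to $y$ and $z$ instead, and use
\[
\frac{Q}{yf_y}\cdot\frac{xyz}{M_1}\equiv c_2\frac{M_3}{M_1}\equiv-c_2,
\qquad
\frac{Q}{zf_z}\cdot\frac{xyz}{M_2}\equiv c_3\frac{M_1}{M_2}\equiv-c_3 .
\]
The three residues add up to $-\varepsilon(h)$. By the residue theorem,
$\lambda(w/h)=\varepsilon(h)$.
\end{proof}

For $h=h_0$ there are no further obstructions.

\begin{Lemma}\label{lift}
There is a homogeneous element $g_0\in B\cap(f,Q)^{337}B'$ whose image in $S$
is $Q^{337}/h_0$.
\end{Lemma}

\begin{proof}
We first bound the components of $V_m$. We have $Q^mS'\cap S=S(-mZ)$, and
$xyz$ is a parameter of the one-dimensional ring $S/S(-mZ)$. Since $S$ has
depth $2$, it follows that
\[
V_m=H^1_{S_+}\bigl(S/S(-mZ)\bigr)\subset H^2_{S_+}\bigl(S(-mZ)\bigr).
\]
Graded local duality \cite[Theorem~3.6.19]{BH} now gives
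\[
\dim_k[V_m]_e\leq\dim_k[S(mZ)]_{209-e}
\]
for every $e$.

Put $n=337$, take $u,w$ as in \eqref{uw} for $h=h_0$, and let $d=\deg u$. By
\eqref{h0} we have $\dv(u)=nZ$. For $1\leq j<n$, the fraction $u/Q^j$ has
divisor $(n-j)Z-jD$ and degree $d-546j$. Multiplying by it, we obtain
\begin{equation}\label{bound}
\dim_k[V_{n-j}]_{d-337j}\leq\dim_k[S(jD)]_{209(1-j)} .
\end{equation}

Let $\varphi$ be a non-zero element of $[S(jD)]_{209(1-j)}$. Then
$\varphi^{337}h_0^{\,j}$ lies in $S$ and has degree
\[
337\cdot209\,(1-j)+32298j=70433-38135j .
\]
This is negative for $j\geq2$. So both sides of \eqref{bound} vanish for
$j\geq2$.

For $j=1$, the element $\varphi$ is a rational function of $t$ with poles at
most at the $p_i$. A pole at $p_i$ would give $v_i(\varphi)\leq-36$, whereas
$v_i(\varphi)\geq-7$. Hence $\varphi$ is constant, and
$[V_{n-1}]_{d-337}$ has dimension at most $1$. The form $\lambda$ of
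Lemma~\ref{residue} is then injective. As $\varepsilon(h_0)=0$, the class of
$w/h_0$ in $V_{n-1}$ is zero.

We now construct $u_1,\dots,u_n\in[B]_d$, all congruent to $u$ modulo $f$,
and elements $b_j\in[B']_{d-337j}$ such that
\[
u_j-f^jb_j\in(f,Q)^nB' .
\]
By \eqref{uw} we may start with $u_1=u$ and $b_1=w/h_0$. Suppose that $u_j$
and $b_j$ are given and $j<n$. By the last two paragraphs, the class of $b_j$
in $V_{n-j}$ is zero. So we can write
\[
b_j=b+Q^{n-j}b'+fb_{j+1}
\]
with homogeneous $b\in B$ and $b',b_{j+1}\in B'$. Then $u_{j+1}=u_j-f^jb$ has
the required property. Finally, take $g_0=u_n$.
\end{proof}

We can now specify $N$. Choose $N\geq9$ so large that there is a homogeneous
relation
\[
(xyz)^Ng_0=\sum_{j=0}^{337}a_jf^jQ^{337-j}\qquad(a_j\in B).
\]
Let $\mu$ and $\p$ be as in Theorem~\ref{main}, and put $Q_\mu=Q+\mu$. If
$\mu\neq0$, then $\mu$ is a proper multiple of each of the three monomials of
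$Q$. Also $\deg\mu>\deg Q$ and $v_i(\mu)>v_i(Q)$. Hence on $\Spec\hS$
\[
\dv(Q_\mu)=D+\Gamma,
\]
where $\Gamma$ is effective and involves no $P_i$. By the definition of $\p$,
we have $\p/(f)=\hS(-\Gamma)$. So $\p$ is prime if and only if $\Gamma$ is a
prime divisor, and in that case $\p$ has height $2$.

Put
\[
g=(xyz)^{-N}\sum_{j=0}^{337}a_jf^jQ_\mu^{337-j}.
\]
Since $(xyz)^N$ divides $\mu$, this is a polynomial. It is the sum of $g_0$
and terms of higher degree. In $S'$ we have $a_0=(xyz)^N/h_0$. Therefore the
image of $g$ in $\hS$ is $Q_\mu^{337}/h_0$, and
\begin{equation}\label{g}
g\in(f,Q_\mu)^{337}A',\qquad \dv(g)=337\,\Gamma .
\end{equation}
Write $\Gamma=\sum_jm_j\Gamma_j$, and let $\q_j\subset A$ be the prime ideal
of $\Gamma_j$. The ring $A/(f,g)$ is Cohen--Macaulay of dimension $1$, and
$x$ is a parameter. The associativity formula for multiplicities gives
\begin{equation}\label{length}
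\ell\bigl(A/(f,g,x)\bigr)=337\sum_jm_j\,\ell\bigl(A/(\q_j,x)\bigr).
\end{equation}

\smallskip
We prove (1). Suppose that $\p$ is prime. Then $\p A'=(f,Q_\mu)A'$ is a
maximal ideal of $A'$, and so
\[
\p^{(n)}=(f,Q_\mu)^nA'\cap A .
\]
Thus $f\in\p$ and $g\in\p^{(337)}$. Equation \eqref{length} is the equality in
Remark~\ref{huneke} with $a=1$ and $b=337$. Hence $R_s(\p)$ is Noetherian.

\smallskip
We turn to (2), still assuming that $\p$ is prime. The elements $f,Q_\mu$ are
a regular system of parameters of $A_\p$. In particular, for $b\in A$ and
$n\geq 1$,
\begin{equation}\label{colon}
fb\in\p^{(n)}\quad\text{implies}\quad b\in\p^{(n-1)} .
\end{equation}

\begin{Lemma}\label{nolift}
Let $h$ be $n$-admissible with $\varepsilon(h)\neq0$. Then $Q_\mu^n/h$ lies
in $\hS(-n\Gamma)$, but it is not the image of an element of $\p^{(n)}$.
\end{Lemma}

\begin{proof}
The first assertion follows from $\dv(h)\leq nD$. Take $u,w,e$ as in
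Lemma~\ref{residue}. Each fraction $Q^{n-j}\mu^j/h$ lies in $S$. Lifting
these fractions to homogeneous polynomials, we find $u',w'\in B$ with
\[
hu'=Q_\mu^n+fw',
\]
such that $w'/h$ is the sum of $w/h$ and terms of degree greater than $e$.

Assume that $u'-fb\in\p^{(n)}$ for some $b\in A$. Then
$f(w'-hb)\in\p^{(n)}$, and $w'-hb\in\p^{(n-1)}$ by \eqref{colon}. So in
$\hS'$ we have an equation
\begin{equation}\label{split}
w'/h=b+Q_\mu^{n-1}\varphi\qquad(b\in\hS,\ \varphi\in\hS').
\end{equation}
We expand the elements of $\hS'$ as series of homogeneous elements of $S'$,
with degrees bounded below.

Suppose that $\varphi\neq0$ and that its lowest term $\varphi_0$ satisfies
$\deg(Q^{n-1}\varphi_0)<e$. Comparing the terms of that degree in
\eqref{split}, we see that $Q^{n-1}\varphi_0\in S$. Since $v_i(Q_\mu)=v_i(Q)$
for all $i$, also $Q_\mu^{n-1}\varphi_0\in S$. We may therefore replace $b$
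by $b+Q_\mu^{n-1}\varphi_0$ and $\varphi$ by $\varphi-\varphi_0$.

After finitely many such steps, $Q_\mu^{n-1}\varphi$ has no term of degree
less than $e$. The terms of degree $e$ in \eqref{split} then show that
$w/h\in S+Q^{n-1}S'$. This contradicts Lemma~\ref{residue}.
\end{proof}

Put
\[
R'=R_s(\p)[T^{-1}],\qquad
G=R'/T^{-1}R'=\bigoplus_{n\geq0}\p^{(n)}/\p^{(n+1)} .
\]
These rings are Noetherian by (1). The ring $G$ is contained in $G_x$, which
is the associated graded ring of $A_\p$. This is a polynomial ring over a
field in the initial forms of $f$ and $Q_\mu$. Let $\xi,\eta\in G$ be the
classes of $fT$ and $gT^{337}$. Then $\mathfrak P_0=\xi G_x\cap G$ is a
homogeneous prime ideal that does not contain $x$.

We claim that $\mathfrak P_0$ is the radical of $\xi G$. Let $n\geq1$ and
$a\in\p^{(n)}$, and assume that the class of $aT^n$ lies in $\mathfrak P_0$.
Then the image of $a$ lies in $\hS(-(n+1)\Gamma)$. By \eqref{g} we can write
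\[
a^{337}=cg^{n+1}+fb\qquad(b,c\in A).
\]
Here $cg^{n+1}\in\p^{(337n+1)}$, and $b\in\p^{(337n-1)}$ by \eqref{colon}. So
the class of $(aT^n)^{337}$ lies in $\xi G$, which proves the claim.

Now choose $a\in\p$ whose image in $\hS$ is $Q_\mu^2/xyz$, and let
$\zeta\in G$ be the class of $aT$. Since $a\in fA_\p+\p^2A_\p$, we have
$x^r\zeta\in\xi G$ for some $r$. On the other hand,
\[
\eta^i\zeta\notin\xi G\qquad\text{for all }i\geq0 .
\]
Otherwise $g^ia\in(f)+\p^{(2+337i)}$. The image of $g^ia$ in $\hS$ is
$Q_\mu^{2+337i}/(xyz\,h_0^{\,i})$, so this contradicts Lemma~\ref{nolift} and
\eqref{h1}.

Thus $x$ is a zero divisor on $(G/\xi G)_\eta$. So $G/\xi G$ has an
associated prime $\mathfrak P$ with $x\in\mathfrak P$ and
$\eta\notin\mathfrak P$. By the claim, $\mathfrak P$ is an embedded prime.
Let $\Lambda$ be the localization of $R'$ at the inverse image of
$\mathfrak P$. Since $T^{-1},fT$ is a regular sequence on $R'$, we have
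\[
\operatorname{depth}\Lambda=2,\qquad \dim\Lambda\geq3 .
\]
The element $gT^{337}$ is a unit of $\Lambda$, and
$T^{-1}=gT^{336}/gT^{337}$. Hence $\Lambda$ is also a localization of
$R_s(\p)$ at a prime ideal. This proves (2).

\smallskip
Finally we prove (3). Suppose first that $\mu=0$ and that $\delta$ is not a
square. By \eqref{pi}, the ring $S'/QS'$ is a Laurent polynomial ring over
the field $k[t]/(\pi)$. So $\p_0=(f,Q)B'\cap B$ is a homogeneous prime ideal,
and $\p=\p_0A$ by flatness. The ring $A/\p$ is the completion of the
positively graded domain $B/\p_0$, so it is a domain.

Suppose next that $\delta=0$ and that $\deg\mu$ is odd. We compute the left
side of \eqref{length} in another way. The polynomial $g_0$ lies in no $P_i$,
and its degree is $337\cdot546-32298=151704$. Since $\dv(x)=7P_1+P_3$, with
$\hS/P_1=k[[z]]$ and $\hS/P_3=k[[y]]$, we have
\[
\ell\bigl(A/(f,g,x)\bigr)=7\cdot\frac{151704}{36}+\frac{151704}{43}
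=337\cdot98 .
\]
Therefore
\begin{equation}\label{98}
\sum_jm_j\,\ell\bigl(A/(\q_j,x)\bigr)=98 .
\end{equation}

Let $\nu$ be the normalized valuation of the normalization of $A/\q_j$. The
values $\nu(x),\nu(y),\nu(z)$ are finite and positive. As $f\in\q_j$, the
minimum of the $\nu(M_i)$ is attained at least twice. If it were attained
exactly twice, then by \eqref{fQ} exactly one term of $Q$ would have minimal
value. This would give $\nu(Q)<\nu(\mu)$, contrary to $Q_\mu\in\q_j$. So the
three $\nu(M_i)$ are equal, and
\[
(\nu(x),\nu(y),\nu(z))=r\,(49,43,36)
\]
for a positive integer $r$.

Since $\delta=0$, we have $\pi(t)=-c_2(t-\tau)^2$ with $\tau\in k$. From
\eqref{pi} and $Q_\mu\in\q_j$ we get
\[
r\deg\mu=546\,r+2\,\nu(t-\tau).
\]
Hence $r$ is even, and $\ell(A/(\q_j,x))\geq\nu(x)\geq98$. By \eqref{98}, the
divisor $\Gamma$ has exactly one component, and its multiplicity is $1$. So
$\p$ is prime, and Theorem~\ref{main} is proved.

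\section{Explicit examples}

The first two examples prove Corollary~\ref{cor}.

\begin{Example}\label{exQ}
Let $k=\Q$ and $(c_1,c_2,c_3)=(3,17,-22)$. Then
\[
251\cdot3+265\cdot17-239\cdot22=0,\qquad c_1+c_2+c_3=-2,
\]
and $\delta=1560$ is not a square. Let $\p_0$ be the saturation of
\[
\bigl(x^6y+y^7z+z^8x,\ \ 3y^6z^8+17z^7x^6-22x^5y^7\bigr)\subset\Q[x,y,z]
\]
with respect to $xyz$. By Theorem~\ref{main}, the ideal
$\p=\p_0\,\Q[[x,y,z]]$ is prime, and $R_s(\p)$ is Noetherian and not
Cohen--Macaulay. Over $\Q(\sqrt{390})$ the curve splits into two curves of
the form $(\lambda_1s^{49},\lambda_2s^{43},\lambda_3s^{36})$, one for each
zero of $\pi$.
\end{Example}

\begin{Example}\label{exC}
Let $k$ be a field of characteristic zero that contains a root $\tau$ of
\[
245\tau^2+239\tau+252=0 ,
\]
for instance an algebraically closed field. Put
\[
(c_1,c_2,c_3)=\bigl(\tau^2,\ 1,\ (1+\tau)^2\bigr).
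\]
Then $251c_1+265c_2+239c_3=2(245\tau^2+239\tau+252)=0$ and $\delta=0$. The
quadratic has negative discriminant, so it is irreducible over $\Q$. It
follows that the $c_i$ and $c_1+c_2+c_3=2(\tau^2+\tau+1)$ are non-zero.

The monomial $\mu=x(xyz)^N$ has odd degree $49+128N$. So for large $N$ the
ideal $\p$ of Theorem~\ref{main} is prime, and $R_s(\p)$ is Noetherian and
not Cohen--Macaulay. The proof of (3) shows that $x$, $y$, $z$ have orders
$98$, $86$, $72$ on the normalization of this branch.
\end{Example}

The homogeneous example has a geometric form.

\begin{Example}
Let $B=\Q[x,y,z]$ and $\p_0$ be as in Example~\ref{exQ}. The ideal $\p_0$
defines a closed point of degree $2$ in the smooth locus of the weighted
projective plane $\Proj B=\mathbb P_\Q(49,43,36)$. Let $X$ be the blow-up at
this point. The weights are pairwise coprime, so the divisor class group of
$X$ is free of rank $2$, and its total coordinate ring is
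\[
\mathrm{TC}(X)=R_s(\p_0)[T^{-1}] .
\]
Elizondo, Kurano and Watanabe \cite[Corollary~1.2]{EKW} proved that such a
ring is factorial whenever the scheme is connected, normal and Noetherian and
its class group is free of finite rank. So $\mathrm{TC}(X)$ is a unique
factorization domain.

We have $\p_0^{(n)}A=\p^{(n)}$ for all $n$, and equalities of homogeneous
ideals of $B$ can be tested in $A$. Hence $\mathrm{TC}(X)$ is finitely
generated over $\Q$, of dimension $4$. The map $B\to A$ is flat with regular
fibers, and $\mathrm{TC}(X)\otimes_BA$ is the ring $R'$ of Section~2. Since
$R'$ is not Cohen--Macaulay, neither is $\mathrm{TC}(X)$.
\end{Example}

\begin{Remark}
The construction relies on the freedom to vary $(c_1:c_2:c_3)$. A space
monomial curve $(s^a,s^b,s^c)$ has no such parameter. We do not know whether
its symbolic Rees ring can be Noetherian and not Cohen--Macaulay in
characteristic zero.
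\end{Remark}

\end{document}
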